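\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{natbib}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\Un}{\mathcal{U}_n}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\MISE}{\mathrm{MISE}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A short proof of the limit law of the cross-validated bandwidth on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chac\'on, Garc\'ia-Portugu\'es and Meil\'an-Vila showed that the least-squares cross-validation bandwidth for kernel density estimation on the $d$-dimensional sphere has an asymptotically normal relative error of order $n^{-d/(2d+8)}$. We give a short proof of this theorem for every $d\geq1$. Consistency, the rate and the limit law are all read off one expansion of the criterion, whose remainder is controlled by Fubini's theorem. The asymptotic variance comes from a single $L^2$ approximation by a Euclidean kernel. Two derivatives of the density and one of the kernel suffice, in place of four and two. For kernels that are positive at the origin, the same estimates allow the bandwidth search to be unrestricted.
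\end{abstract}

\section{Introduction}
\label{sec:intro}

Least-squares cross-validation (CV) chooses the bandwidth of a kernel density estimator by minimizing an estimate of its risk \citep{Rudemo1982,Bowman1984}. For Euclidean data, \citet{Stone1984} proved that this choice is asymptotically optimal. The fluctuations of the selected bandwidth were determined by \citet{HM87}, \citet{Scott1987} and \citet{Park1990}.

Kernel estimators on the sphere $\Sd\subset\R^{d+1}$ go back to \citet{HWC87} and \citet{Bai1988}. On the circle, \citet{Tsuruta2020} obtained asymptotic normality of the CV bandwidth at rate $n^{-1/10}$. The result for all $d$, with rate $n^{-d/(2d+8)}$ relative to the minimizer of the mean integrated squared error (MISE), is Theorem 3.2 of \citet{CGM}, henceforth CGM. Theirs is the only proof we know for $d\geq2$. It first derives consistency from the variance of an augmented criterion. It then expands the equation $\CV'(h)=0$ and refers to \citet{JMP91} for replacing the random bandwidth by a deterministic one. Finally, it computes the variance of $\CV'$ from fourth-order tensor expansions and a ten-term sum of multiple spherical integrals.

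This note replaces those steps as follows. (\textit{i}) One expansion of the criterion, valid over the whole search interval, yields consistency, the rate and the limit law together. (\textit{ii}) Its remainder is bounded by a weighted integral of the derivative of the criterion, so uniformity in $h$ follows from a first-moment bound at each fixed $h$. (\textit{iii}) The kernel of that derivative is close in $L^2$ to one rescaled Euclidean function $\Lambda$, so the variance constant is $\|\Lambda\|_2^2$. (\textit{iv}) The bias needs only the one-variable calculus of spherical means. Apart from textbook facts, we quote only the central limit theorem of \citet{Hall1984} for degenerate $U$-statistics, at the point where CGM quote that of \citet{JJ86}.

Several ingredients are borrowed. Passing from a quadratic approximation to the law of a minimizer is the method of \citet{Pollard1985} and \citet{Sherman1993}, and bounding a function by an integral of its derivative is the usual Sobolev device. The view of $\CV'$ as an almost degenerate $U$-statistic is that of \citet{HM87} and \citet{Scott1987}. The function $\Lambda$ already appears in the Euclidean section of CGM.

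Section \ref{sec:pre} fixes the notation and treats the MISE. Section \ref{sec:cross} states the expansion and the limit theorem, and Section \ref{sec:disc} contains final remarks. The proofs are in Appendix \ref{sec:proofs}, and two auxiliary lemmas are in Appendix \ref{sec:aux}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Kernel density estimation}

Let $X_1,\ldots,X_n$ be independent, with density $f$ relative to the surface measure $\sigma_d$ of $\Sd$, and let $\omega_d=\sigma_d(\Sd)$. The estimator is $\hat f(x;h)=n^{-1}\sum_iL_h(x,X_i)$, where $L_h(x,y)$ is $L\{(1-x^\top y)/h^2\}$ normalized to have integral one in $y$. Put $G(s)=sL'(s)$ and
\[
\lambda_d(A)=2^{d/2-1}\omega_{d-1}\int_0^\infty A(s)s^{d/2-1}\,\rd s=\int_{\R^d}A(|z|^2/2)\,\rd z .
\]
The following assumptions are in force throughout.
\begin{itemize}
\item[\textbf{B1}.] The density $f$ is twice continuously differentiable on $\Sd$ and is not uniform.
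\item[\textbf{B2}.] The kernel $L:[0,\infty)\to[0,\infty)$ is bounded, continuously differentiable and not identically zero. Moreover, $\lambda_d(G^2)<\infty$ and $\int_0^\infty(L+|G|)(s)(1+s^2)s^{d/2-1}\,\rd s<\infty$.
\end{itemize}
They are weaker than conditions A1* and A2* of CGM. Non-uniformity is implicit there, since otherwise the asymptotic variance is infinite. Their conditions on $G$ must be read as conditions on $|G|$, because $\lambda_d(G)=-(d/2)\lambda_d(L)$ is negative.

We work with the radial Euclidean density $W(z)=L(|z|^2/2)/\lambda_d(L)$. A dot denotes the operator $h\,\partial/\partial h$. For $\phi$ on $\R^d$, let $\D\phi=-d\phi-z^\top\nabla\phi$, so that a dot turns $h^{-d}\phi(z/h)$ into $h^{-d}(\D\phi)(z/h)$. By B2, both $W$ and $\D W$ are square integrable, and both are integrable against $1+|z|^4$.

A kernel $k(x,y)$ is \emph{zonal} if it depends only on $x^\top y$. We write $\|k\|_p$ for the $L^p(\sigma_d)$ norm of $k(x,\cdot)$, and set $(k*f)(x)=\int k(x,y)f(y)\,\sigma_d(\rd y)$ and $(k*l)(x,y)=\int k(x,w)l(w,y)\,\sigma_d(\rd w)$. By rotation invariance $k*l$ is zonal, hence $k*l=l*k$. Young's inequality reads $\|k*l\|_p\leq\|k\|_1\|l\|_p$.

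Since $1-x^\top y=|x-y|^2/2$, the natural coordinates are chordal. Identify $x^\perp$ with $\R^d$ and put
\[
e_x(z)=(1-|z|^2/2)x+(1-|z|^2/4)^{1/2}z,\qquad |z|<2.
\]
Then $|e_x(z)-x|=|z|$, and $\sigma_d$ becomes $(1-|z|^2/4)^{d/2-1}\rd z$. This Jacobian is unbounded only for $d=1$. In that case we cut the kernel off, and Lemma \ref{lem:circle} will show that nothing is lost. Let $\chi=1_{[0,2]}$ if $d\geq2$ and $\chi=1_{[0,1]}$ if $d=1$. For radial $\phi$, whose value at radius $r$ we denote by $\phi(r)$, define
\[
[\phi]_h(x,y)=h^{-d}\phi(|x-y|/h)\chi(|x-y|),\qquad J(r)=(1-r^2/4)^{d/2-1}\chi(r).
\]
Thus $J$ is bounded, and for every bounded function $\zeta$ on $\Sd$ and $p=1,2$,
\begin{equation}\label{eq:chart}
([\phi]_h*\zeta)(x)=\int\phi(z)\zeta(e_x(hz))J(h|z|)\,\rd z,\qquad \|[\phi]_h\|_p\leq Ch^{-d(1-1/p)}\|\phi\|_p .
\end{equation}
Here and below, $C$ is a constant that depends on neither $n$ nor $h$. For small $h$, set
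\[
\ell_h=[W]_h/I_0(h),\qquad I_0(h)=\|[W]_h\|_1 .
\]
Note that $\ell_h=L_h$ when $d\geq2$. A superscript $\ell$ marks a quantity built from $\ell_h$ instead of $L_h$.

\subsection{Mean integrated squared error}

The bias--variance decomposition of $\MISE(h)=\E\|\hat f(\cdot;h)-f\|_2^2$ is
\begin{equation}\label{eq:mise}
\MISE(h)=m(h)-n^{-1}\|L_h*f\|_2^2,\qquad m(h)=n^{-1}\|L_h\|_2^2+\|L_h*f-f\|_2^2 .
\end{equation}
Write $R(f)=\|f\|_2^2$, and let $\Delta$ be the Laplace--Beltrami operator, so that $R(\Delta f)>0$ by B1. The usual constants are\footnote{The formula for $b_d(L)$ displayed in CGM gives twice our $b_d$. Ours is the constant for which their expansion of the MISE holds, and it agrees with the value $1/2$ that they use for $L(s)=e^{-s}$.}
\[
v_d=\int W^2,\qquad b_d=\frac1{2d}\int|z|^2W(z)\,\rd z,\qquad B=b_d^2R(\Delta f),\qquad c_0=\Big(\frac{dv_d}{4B}\Big)^{1/(d+4)} .
\]
The function $c\mapsto v_dc^{-d}+Bc^4$ has its unique minimum at $c_0$. Fix $0<\varepsilon<c_0<M$ and let $\Hn=[\varepsilon n^{-1/(d+4)},Mn^{-1/(d+4)}]$.

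We need to know that $m$ behaves to second order like $v_dn^{-1}h^{-d}+Bh^4$. Call a continuously differentiable function $I(h)$ \emph{flat} if, as $h\to0$, it has a finite limit, $\dot I(h)\to0$, and
\[
\dot I(he^t)-\dot I(h)=o(|t|+h^{d/2})\quad\text{uniformly for bounded }t .
\]
If $I$ also depends on $x\in\Sd$, we require all this uniformly in $x$, with a bounded limit. A flat function satisfies $I(he^t)-I(h)=o(|t|)$. By the product and quotient rules, flatness is therefore preserved by products and by division by a flat scalar function with nonzero limit. It is also preserved by integration in $x$.

\begin{lemma}\label{lem:flat}
The functions $I_0(h)$, $\alpha(h)=h^d\|\ell_h\|_2^2$ and $g(h)=h^{-2}(\ell_h*f-f)$ are flat, with limits $1$, $v_d$ and $b_d\Delta f$. Hence
\begin{equation}\label{eq:m}
m^\ell(h)=n^{-1}h^{-d}\alpha(h)+h^4\beta(h),
\end{equation}
where $\beta=\|g\|_2^2$ is flat with limit $B$.
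\end{lemma}

\section{Cross-validation bandwidth selector}
\label{sec:cross}

Let $U_n(k)=\binom n2^{-1}\sum_{i<j}k(X_i,X_j)$ and $K_h=L_h*L_h-2L_h$. The criterion is $\CV(h)=n^{-1}\|L_h\|_2^2+U_n(K_h)$. Since $\E U_n(K_h)=\|L_h*f-f\|_2^2-R(f)$,
\begin{equation}\label{eq:cv}
\CV(h)=m(h)-R(f)+D_n(h),\qquad D_n(h)=U_n(K_h)-\E U_n(K_h).
\end{equation}
The first lemma disposes of the cutoff on the circle.

\begin{lemma}\label{lem:circle}
Let $d=1$. As $h\to0$, we have $\|L_h-\ell_h\|_1=o(h^4)$ and, uniformly in $n$, $m(h)-m^\ell(h)=o(n^{-1}h^3+h^6)$. Also, $|D_n(h)-D_n^\ell(h)|\leq Ch^3\Gamma_n$ for all small $h$, where $\Gamma_n=O_\PP(n^{-1/2})$ does not depend on $h$.
\end{lemma}

\subsection{Expansion of the criterion}

For zonal $k$, let $\bar k=\E k(X_1,X_2)$ and $k^\circ(x,y)=k(x,y)-(k*f)(x)-(k*f)(y)+\bar k$. Hoeffding's decomposition gives
\begin{equation}\label{eq:hoeff}
U_n(k)-\bar k=U_n(k^\circ)+\frac2n\sum_{i=1}^n\{(k*f)(X_i)-\bar k\},\qquad \E|U_n(k^\circ)|\leq Cn^{-1}\|k\|_2 .
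\end{equation}
The bound holds because the summands of $U_n(k^\circ)$ are centered and uncorrelated, with variance at most $\E k(X_1,X_2)^2\leq\|f\|_\infty\|k\|_2^2$. The derivative of the noise $D_n$ is governed by
\[
\Lambda=2(\D W*W-\D W)\in L^2(\R^d),
\]
where $*$ now denotes Euclidean convolution.

\begin{lemma}\label{lem:noise}
As $h\to0$, uniformly in $n\geq2$,
\[
\E\big|\dot D_n^\ell(h)-U_n([\Lambda]_h^\circ)\big|=o\big(n^{-1}h^{-d/2}+n^{-1/2}h^2\big).
\]
\end{lemma}

Let $h_n$ minimize $m^\ell$ over $\Hn$ and put $\delta=h_n^{d/2}$. We parametrize $\Hn$ by $h=h_ne^{\delta u}$, with $u$ in an interval $\Un$, and define
\[
F(t)=dv_d\int_0^t(e^{4s}-e^{-ds})\,\rd s,\qquad Z_n=n\delta\,U_n([\Lambda]_{h_n}^\circ).
\]

\begin{proposition}\label{prop:exp}
We have $h_n\sim c_0n^{-1/(d+4)}$ and, uniformly in $u\in\Un$,
\begin{align}
n\{\MISE(h_ne^{\delta u})-\MISE(h_n)\}&=\delta^{-2}F(\delta u)+o(1)(1+u^2),\label{eq:expM}\\
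n\{\CV(h_ne^{\delta u})-\CV(h_n)\}&=\delta^{-2}F(\delta u)+uZ_n+o_\PP(1)(1+u^2).\label{eq:expC}
\end{align}
Moreover, $Z_n\tod\mathcal N(0,2\|\Lambda\|_2^2R(f))$.
\end{proposition}

\subsection{Convergence rate}

Minimizing the two expansions gives the main result.

\begin{theorem}\label{th:rate}
Assume B1--B2, and let $\hat h_\CV$ and $h_\MISE$ be any (measurable) minimizers of $\CV$ and $\MISE$ over $\Hn$. Then
\[
n^{d/(2d+8)}\,\frac{\hat h_\CV-h_\MISE}{h_\MISE}\tod\mathcal N\big(0,\tau_d(L)\rho_d(f)\big),
\]
where
\[
\rho_d(f)=\frac{R(f)}{R(\Delta f)^{d/(d+4)}},\qquad
\tau_d(L)=\frac{\|\Lambda\|_2^2}{(d+4)^2\,[2^{d-4}d^{d+8}v_d^{d+8}b_d^{2d}]^{1/(d+4)}}>0 .
\]
\end{theorem}

The interval $\Hn$ is the search range under which CGM establish consistency of $\hat h_\CV$. They take as known that the global minimizer of the MISE is asymptotic to $c_0n^{-1/(d+4)}$, which places it in $\Hn$; see also Theorem \ref{th:global} below. To recover their statement, it only remains to match $\|\Lambda\|_2^2$ with their constant $\sigma_0^2(L)$. For $d\geq2$, let
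\[
\varphi(r,s)=\int_{-1}^1(1-\theta^2)^{(d-3)/2}L(r+s-2\theta\sqrt{rs})\,\rd\theta .
\]
For $d=1$, let $\varphi(r,s)$ be the sum of $L(r+s-2\theta\sqrt{rs})$ over $\theta=\pm1$. With the convention $\omega_{-1}=1$, put $\kappa_d=2^{d/2-1}\omega_{d-2}$, $\gamma_d=2^{d/2-1}\omega_{d-1}\kappa_d$ and $\tilde\gamma_d=\gamma_d\kappa_d$.

\begin{proposition}\label{prop:const}
If $L$ is also twice continuously differentiable, then $\|\Lambda\|_2^2$ equals
\begin{align*}
\sigma_0^2(L)=16\bigg\{\frac{\lambda_d(G^2)}{\lambda_d(L)^2}&-\frac{2\gamma_d}{\lambda_d(L)^3}\int_0^\infty\!\!\int_0^\infty L(r)L(s)\,\partial_r\partial_s\varphi(r,s)\,(rs)^{d/2}\,\rd r\,\rd s\\
&+\frac{\tilde\gamma_d}{\lambda_d(L)^4}\int_0^\infty\Big[\int_0^\infty L(r)\,\partial_r\varphi(r,s)\,r^{d/2}\,\rd r\Big]^2s^{d/2-1}\,\rd s\bigg\}.
\end{align*}
Integrals of derivatives of $\varphi$ are understood, if necessary, as limits over $[1/N,N]$ or $[1/N,N]^2$.
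\end{proposition}

\subsection{Unrestricted search}

Some condition at the origin is needed for $L_h$ to be defined for large $h$. We take $L(0)>0$, under which CGM prove that a global minimizer of the MISE exists, and we set $L_\infty=\omega_d^{-1}$. The next result is in the spirit of \citet{Stone1984}. It is not used in the proof of Theorem \ref{th:rate}.

\begin{theorem}\label{th:global}
Assume B1--B2 and $L(0)>0$. For large $n$, the minimum of $\MISE$ over $(0,\infty]$ is attained, and only in $\Hn$. The same holds for $\CV$ with probability tending to one. Hence Theorem \ref{th:rate} holds for the global minimizers.
\end{theorem}

\section{Discussion}
\label{sec:disc}

The exponent in Theorem \ref{th:rate} comes from one balance. A relative change $t$ of the bandwidth raises the risk by an amount of order $t^2/(nh^d)$, and changes the noise by an amount of order $|t|/(nh^{d/2})$. The two agree when $|t|$ is of order $h^{d/2}$, that is, $n^{-d/(2d+8)}$.

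The kernel enters the limit law only through the Euclidean density $W$. So the agreement that CGM observed between the von Mises--Fisher and Gaussian constants holds for every pair $(L,W)$.

\appendix

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
\emph{Spherical means.} Let $S_x(\theta)$ be the average of $f(x\cos\theta+\xi\sin\theta)$ over unit vectors $\xi\perp x$. Then $S_x''(\theta)$ is continuous in $(x,\theta)$ and $S_x''(0)=\Delta f(x)/d$. By the symmetry $\xi\mapsto-\xi$, we have $S_x'(0)=S_x'(\pi)=0$. Put $r=2\sin(\theta/2)$, so that $r\,\rd r=\sin\theta\,\rd\theta$. The function $q_x(r)=S_x'(\theta)/\sin\theta$ is thus bounded on $(0,2)$ and tends to $\Delta f(x)/d$ as $r\to0$, uniformly in $x$. Define
\[
\psi_x(r)=\frac{S_x(\theta)-f(x)}{r^2}=\int_0^1s\,q_x(sr)\,\rd s,
\]
and extend it continuously by a constant on $[2,\infty)$. It is bounded, with $\psi_x(0)=\Delta f(x)/(2d)$. Also, $r\psi_x'(r)=q_x(r)-2\psi_x(r)$ is bounded on $(0,2)$ and tends to zero as $r\to0$, uniformly in $x$.

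\emph{Three flat integrals.} By \eqref{eq:chart}, $\alpha=I_1/I_0^2$ and $g=I_2/I_0$. Here $I_0$, $I_1$, $I_2$ have the form
\[
I(h)=\int\phi(z)\Psi(h|z|)\,\rd z=\int h^{-d}\phi(z/h)\Psi(|z|)\,\rd z,
\]
with $(\phi,\Psi)$ equal to $(W,J)$, $(W^2,J)$ and $(|z|^2W,\psi_xJ)$, respectively. In each case $\phi$ and $\D\phi$ are integrable against $1+|z|^2$, and $\Psi$ is bounded, compactly supported and continuous at $0$. Differentiating the second expression gives
\[
\dot I(h)=\int\D\phi(z)\Psi(h|z|)\,\rd z .
\]
By dominated convergence, $I(h)\to\Psi(0)\int\phi$, and $\dot I(h)$ also converges. The limit of $\dot I$ is zero, since $\dot I$ is the derivative of $I$ in $\log h$ and $I$ has a finite limit.

If $d\geq4$, then $J$ is Lipschitz with compact support. If $d\leq3$, we use only that $|J(r)-1|\leq Cr^2$. Together with the bound on $r\psi_x'$, this gives, for bounded $t$,
\[
|\Psi(re^t)-\Psi(r)|\leq|t|\,\epsilon(r)+Cr^21_{\{d\leq3\}},
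\]
where $\epsilon$ is bounded and $\epsilon(r)\to0$ as $r\to0$. Put $r=h|z|$ and integrate against $|\D\phi|$. We get $\dot I(he^t)-\dot I(h)=o(|t|)+O(h^2)1_{\{d\leq3\}}$, which is $o(|t|+h^{d/2})$. All bounds are uniform in $x$. So $I_0$, $I_1$, $I_2$ are flat with limits $1$, $v_d$, $b_d\Delta f$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:circle}]
Let $\|k\|_V$ be $\|k\|_\infty$ plus the total variation of $k(x,\cdot)$ around the circle. By B2, $W'$ is integrable and $\int_{|z|\geq1/h}|W'|=o(h^5)$. As $W$ vanishes at infinity, also $\sup_{|z|\geq1/h}W=o(h^5)$. The constant normalizing $h^{-1}W(|x-y|/h)$ is at least $I_0(h)$, which tends to $1$. Hence $T_h=L_h1_{\{|x-y|>1\}}$ has $\|T_h\|_V=o(h^4)$, while $\|\ell_h\|_V=O(h^{-1})$. It follows that
\[
E_h:=L_h-\ell_h=T_h-\|T_h\|_1\ell_h\quad\text{satisfies}\quad\|E_h\|_1=o(h^4),\quad\|E_h\|_V=o(h^3).
\]
Thus $\big|\|L_h\|_2^2-\|\ell_h\|_2^2\big|\leq2\|E_h\|_\infty=o(h^3)$. Since $\ell_h*f-f=O(h^2)$ and $E_h*f=o(h^4)$, the squared biases differ by $o(h^6)$. This proves the claim on $m$.

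Next, $k=K_h-K_h^\ell=E_h*(L_h+\ell_h)-2E_h$ has $\|k\|_V\leq4\|E_h\|_V$. Let $P_n$ and $P$ be the empirical and true laws of the angles of the $X_i$. Let $\Gamma_n$ be $1/n$ plus their Kolmogorov distance, so that $\Gamma_n=O_\PP(n^{-1/2})$. Integration by parts gives $|\int k(x,\cdot)\,\rd(P_n-P)|\leq\|k\|_V\Gamma_n$ for all $x$. Applying this in each variable, $|\iint k\,\rd P_n\,\rd P_n-\bar k|\leq2\|k\|_V\Gamma_n$. Finally, $|U_n(k)-\iint k\,\rd P_n\,\rd P_n|\leq2\|k\|_\infty/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
We have $\dot D_n^\ell(h)=U_n(k)-\bar k$ with $k=\dot K_h^\ell=2(\dot\ell_h*\ell_h-\dot\ell_h)$. By \eqref{eq:hoeff}, it suffices to show that
\[
\|k-[\Lambda]_h\|_2=o(h^{-d/2})\qquad\text{and}\qquad\|k*f\|_\infty=o(h^2).
\]
Now $\ell_h=[W]_h/I_0$ and $\dot\ell_h=[\D W]_h/I_0-\dot I_0[W]_h/I_0^2$, where $I_0\to1$ and $\dot I_0\to0$. So the first claim follows from \eqref{eq:chart}, Young's inequality and Lemma \ref{lem:conv}.

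By Lemma \ref{lem:flat}, $\zeta_h:=h^{-2}\dot\ell_h*f=2g+\dot g$ converges uniformly to the continuous function $\zeta=2b_d\Delta f$. By \eqref{eq:chart} and dominated convergence, $\ell_h*\zeta\to\zeta$ uniformly. Since $\|\ell_h\|_1=1$, we conclude that $h^{-2}k*f=2(\ell_h*\zeta_h-\zeta_h)\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
By \eqref{eq:m}, $n^{4/(d+4)}m^\ell(cn^{-1/(d+4)})\to v_dc^{-d}+Bc^4$ uniformly on $[\varepsilon,M]$. Hence $h_n\sim c_0n^{-1/(d+4)}$, and $h_n$ is interior to $\Hn$ for large $n$. The limit law of $Z_n$ is then Lemma \ref{lem:clt}. Note that $t=\delta u$ stays bounded on $\Un$.

\emph{Deterministic part.} Let $F_n(t)=nh_n^dm^\ell(h_ne^t)$. By \eqref{eq:m} and flatness,
\begin{align*}
F_n'(t)&=nh_n^{d+4}e^{4t}(4\beta+\dot\beta)(h_ne^t)-e^{-dt}(d\alpha-\dot\alpha)(h_ne^t)\\
&=nh_n^{d+4}(4\beta+\dot\beta)(h_n)\,e^{4t}-(d\alpha-\dot\alpha)(h_n)\,e^{-dt}+o(|t|+\delta).
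\end{align*}
The coefficients of $e^{4t}$ and $-e^{-dt}$ are equal, because $F_n'(0)=0$, and the latter tends to $dv_d$. So $F_n'(t)=F'(t)+o(|t|+\delta)$. Integrating and dividing by $\delta^2$,
\begin{equation}\label{eq:det}
n\{m^\ell(h_ne^{\delta u})-m^\ell(h_n)\}=\delta^{-2}F(\delta u)+o(1)(1+u^2).
\end{equation}

\emph{Random part.} Let $Z_n(u)=n\delta\dot D_n^\ell(h_ne^{\delta u})$, which is the derivative in $u$ of $nD_n^\ell(h_ne^{\delta u})$. Write $\Lambda_t(z)=e^{-dt}\Lambda(e^{-t}z)$, so that $[\Lambda]_{he^t}=[\Lambda_t]_h$. Since $nh_n^{d+4}$ is bounded, Lemma \ref{lem:noise}, \eqref{eq:chart} and \eqref{eq:hoeff} give, uniformly on $\Un$,
\[
\E|Z_n(u)-Z_n|\leq o(1)+C\|\Lambda_{\delta u}-\Lambda\|_2 .
\]
The right side is bounded. It tends to zero for each fixed $u$, because dilation is continuous in $L^2$. By Fubini's theorem and dominated convergence,
\[
\Xi_n:=\int_{\Un}\frac{|Z_n(s)-Z_n|}{1+s^2}\,\rd s\qquad\text{satisfies}\qquad\E\,\Xi_n\to0 .
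\]
For all $u\in\Un$ simultaneously,
\begin{equation}\label{eq:rand}
\big|n\{D_n^\ell(h_ne^{\delta u})-D_n^\ell(h_n)\}-uZ_n\big|=\Big|\int_0^u\{Z_n(s)-Z_n\}\,\rd s\Big|\leq(1+u^2)\,\Xi_n .
\end{equation}

\emph{Conclusion.} The superscript $\ell$ can be dropped in \eqref{eq:det} and \eqref{eq:rand} at a cost $o_\PP(1)$, which is deterministic for \eqref{eq:det}. There is nothing to prove for $d\geq2$. For $d=1$, Lemma \ref{lem:circle} bounds the costs by $o(h_n^3+nh_n^6)=o(1)$ and $Cnh_n^3\Gamma_n=O_\PP(n^{-1/10})$. Now \eqref{eq:cv} gives \eqref{eq:expC}. Since $\|L_h*f\|_2^2\to R(f)$ as $h\to0$, \eqref{eq:mise} gives \eqref{eq:expM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
We have $F(0)=F'(0)=0$, $F''\geq v_d$, and $F''(0)=a:=d(d+4)v_d$. Thus $\delta^{-2}F(\delta u)\geq v_du^2/2$ for all $u$, and $\delta^{-2}F(\delta u)\to au^2/2$ uniformly on bounded sets. Every bounded set is eventually contained in $\Un$.

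Write $\hat h_\CV=h_ne^{\delta\hat u}$. Comparing \eqref{eq:expC} at $\hat u$ and at $0$ gives
\[
v_d\hat u^2/2\leq|\hat u||Z_n|+o_\PP(1)(1+\hat u^2),
\]
so $\hat u=O_\PP(1)$. Comparing it at $\hat u$ and at $-Z_n/a$ then gives $a(\hat u+Z_n/a)^2/2\leq o_\PP(1)$. Hence $\hat u=-Z_n/a+o_\PP(1)$. The same argument applied to \eqref{eq:expM} shows that $h_\MISE=h_ne^{o(\delta)}$. Therefore
\[
\hat h_\CV/h_\MISE-1=\delta\{-Z_n/a+o_\PP(1)\},\qquad\delta\sim c_0^{d/2}n^{-d/(2d+8)} .
\]
The limit is normal with mean zero and variance $2c_0^d\|\Lambda\|_2^2R(f)/a^2$. Substituting $c_0$ and $a$ gives $\tau_d(L)\rho_d(f)$.

For positivity, note that $\Lambda$ has Fourier transform $2\widehat{\D W}(\widehat W-1)$, and $\widehat W\neq1$ off the origin. So $\Lambda=0$ would force $\D W=0$. Then $W$ would be homogeneous of degree $-d$, which no density is.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:const}]
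Write $\lambda=\lambda_d(L)$ and $p(r)=r^{d/2}L(r)$. By B2, $p'$ and $p(r)/r$ are integrable, so $p$ vanishes at $0$ and at $\infty$. With $r=|z|^2/2$ and $s=|w|^2/2$, polar coordinates give
\[
\D W(z)=-\frac2\lambda r^{1-d/2}p'(r),\qquad(\D W*W)(w)=-\frac{2\kappa_d}{\lambda^2}\int_0^\infty p'(r)\varphi(r,s)\,\rd r .
\]
Since $(\D W)^2-(z^\top\nabla W)^2=d\operatorname{div}(zW^2)$ has integral zero, $\|\D W\|_2^2=4\lambda_d(G^2)/\lambda^2$. Expanding the square,
\[
\frac{\|\Lambda\|_2^2}{16}=\frac{\lambda_d(G^2)}{\lambda^2}-\frac{2\gamma_d}{\lambda^3}\iint p'(r)p'(s)\varphi(r,s)\,\rd r\,\rd s+\frac{\tilde\gamma_d}{\lambda^4}\int\Big[\int p'(r)\varphi(r,s)\,\rd r\Big]^2s^{d/2-1}\,\rd s .
\]
Integrate by parts over $[1/N,N]$ to move each derivative from $p$ to $\varphi$. The boundary terms vanish as $N\to\infty$, because $\varphi$ is bounded, $p'$ is integrable, and $p(1/N)$ and $p(N)$ tend to zero.
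\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
Let $\mu(h)=n^{-1}h^{-d}+h^4$. By Lemmas \ref{lem:flat} and \ref{lem:circle}, the ratio $m(h)/(v_dn^{-1}h^{-d}+Bh^4)$ is as close to $1$ as we wish on $(0,\eta]$, for all $n$, if $\eta$ is small.

On $[\eta,\infty]$, the map $h\mapsto L_h$ is continuous in the uniform norm, since $L(0)>0$. Also $L_h*f\neq f$. Otherwise, as $L_h>0$ near the diagonal, the set where $f$ is maximal would be both open and closed, contradicting B1. So $m$ is bounded below on $[\eta,\infty]$ by a positive constant independent of $n$. Consequently there is $\kappa>1$ such that, for large $n$,
\[
m(h)\geq\kappa\,m(h_n)\qquad\text{for all }h\notin\Hn .
\]
Since $0\leq m-\MISE\leq R(f)/n=o\{m(h_n)\}$, the claim on the MISE follows. By \eqref{eq:cv}, the claim on $\CV$ follows once we show that $\sup_h|D_n(h)-D_n(h_n)|/m(h)=o_\PP(1)$.

Let $h\leq\eta$. For $s$ between $h$ and $h_n$, we have $\mu(s)\leq\mu(h)+\mu(h_n)\leq C\mu(h)$. Hence
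\[
\frac{|D_n^\ell(h)-D_n^\ell(h_n)|}{\mu(h)}\leq C\int_0^\eta\frac{|\dot D_n^\ell(s)|}{\mu(s)}\,\frac{\rd s}s .
\]
By Lemma \ref{lem:noise}, \eqref{eq:chart} and \eqref{eq:hoeff}, $\E|\dot D_n^\ell(s)|\leq C\{\mu(s)/n\}^{1/2}$. The right side therefore has expectation at most $C\int_0^\infty(s^{-d}+ns^4)^{-1/2}\,\rd s/s=O(n^{-d/(2d+8)})$. For $d=1$, Lemma \ref{lem:circle} and $h^3\leq n^{1/5}\mu(h)$ show that dropping the superscript $\ell$ costs only $O_\PP(n^{-3/10})$.

On $[\eta,\infty]$, the kernels $K_h$ form a compact set in the uniform norm. The law of large numbers, applied on a finite net, gives $\sup_{h\geq\eta}|D_n(h)|=o_\PP(1)$. The previous paragraph with $h=\eta$ then gives $D_n(h_n)=o_\PP(1)$, which completes the proof.
\end{proof}

\section{Auxiliary results}
\label{sec:aux}

\begin{lemma}\label{lem:conv}
If $\phi\in L^1(\R^d)$ and $\psi\in L^2(\R^d)$ are radial, then $\|[\phi]_h*[\psi]_h-[\phi*\psi]_h\|_2=o(h^{-d/2})$ as $h\to0$.
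\end{lemma}

\begin{proof}
The difference is bilinear in $(\phi,\psi)$. By \eqref{eq:chart} and Young's inequality, its norm is at most $Ch^{-d/2}\|\phi\|_1\|\psi\|_2$. So we may assume that $\phi$ and $\psi$ are continuous with compact support. Both kernels then vanish unless $|x-y|\leq Ch$. For $y=e_x(hw)$, $|w|\leq C$ and small $h$,
\[
h^d([\phi]_h*[\psi]_h)(x,y)=\int\phi(z)\,\psi\Big(\frac{|e_x(hz)-e_x(hw)|}h\Big)J(h|z|)\,\rd z .
\]
This tends to $(\phi*\psi)(w)$ uniformly in $w$, because $e_x(hz)=x+hz+O(h^2)$ for bounded $z$. The two kernels thus differ by $o(h^{-d})$ on a set of measure $O(h^d)$.
\end{proof}

The last lemma uses Theorem 1 of \citet{Hall1984}, which states the following. Let $H_n$ be symmetric, with $\E\{H_n(X_1,X_2)\mid X_1\}=0$ and $s_n^2=\E H_n(X_1,X_2)^2\in(0,\infty)$, and put $\tilde H_n(x,y)=\E\{H_n(X_1,x)H_n(X_1,y)\}$. If
\begin{equation}\label{eq:hall}
s_n^{-4}\big\{\E\tilde H_n(X_1,X_2)^2+n^{-1}\E H_n(X_1,X_2)^4\big\}\to0,
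\end{equation}
then $nU_n(H_n)/s_n\tod\mathcal N(0,2)$.

\begin{lemma}\label{lem:clt}
Let $\phi\in L^2(\R^d)$ be radial, and let $h\to0$ with $nh^d\to\infty$. Then
\[
nh^{d/2}U_n([\phi]_h^\circ)\tod\mathcal N\big(0,2\|\phi\|_2^2R(f)\big).
\]
\end{lemma}

\begin{proof}
The left side is linear in $\phi$. By \eqref{eq:chart} and \eqref{eq:hoeff}, its first absolute moment is at most $C\|\phi\|_2$. By approximation, we may therefore assume that $\phi$ is bounded, compactly supported and nonzero.

Let $H_n=[\phi]_h^\circ$, which differs from $[\phi]_h$ by a uniformly bounded function. By \eqref{eq:chart},
\[
h^ds_n^2=\int_{\Sd}f(x)\int\phi(z)^2f(e_x(hz))J(h|z|)\,\rd z\,\sigma_d(\rd x)+O(h^d)\to\|\phi\|_2^2R(f).
\]
We have $\sup|H_n|\leq Ch^{-d}$ and $\sup_x\E|H_n(x,X_1)|\leq C$, and $\tilde H_n$ inherits both bounds. Hence $\E\tilde H_n^2=O(h^{-d})$ and $\E H_n^4=O(h^{-3d})$. The quantity in \eqref{eq:hall} is $O(h^d+n^{-1}h^{-d})$, which tends to zero.
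\end{proof}

\end{document}
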